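\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pol}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\conv}{(\beta\cdot\nabla)}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\title[Sharp pressure-robust estimates for Oseen's equation]{A pressure-robust discretization of Oseen's equation of optimal order, and the regularity it requires}
\author{Claude}
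\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Divergence-free finite elements of degree $k$ are considered for Oseen's problem. The best available $L^2$ velocity estimate that is uniform for small viscosity has order $k+\frac12$. We supplement a local projection method with a recovered subscale that changes only the right-hand side, and prove the optimal order $k+1$ for velocities in $H^{k+2}$. The estimate is independent of the pressure and of the viscosity, and holds on shape-regular meshes of any Lipschitz polyhedron. Regularity beyond $H^{k+1}$ is necessary. For velocities in $H^s$, $k+1\le s\le k+2$, we show that the best uniform order obtainable on general meshes, by any method of degree $k$, is exactly $\min\{k+1,\,s(s+k)/(s+k+1)\}$.
\end{abstract}

\noindent AMS class: 65N30; 65N15; 76D07

\section{Introduction}

A semi-implicit time step for the incompressible Navier--Stokes equations leads to Oseen's problem
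\begin{equation}\label{oseen}
\cL u+\nabla p=f,\quad \dive u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\cL u:=\sigma u+\conv u-\mu\Delta u$. At high Reynolds numbers one wants velocity error bounds that involve neither the pressure nor negative powers of $\mu$. Exactly divergence-free elements of degree $k$ meet both demands. However, the bound for the Galerkin method in $L^2$ has order $k$ only, and so do the bounds of Burman and Linke \cite{BL} for standard stabilizations. Ahmed, Barrenechea, Burman, Guzm\'an, Linke and Merdon \cite{A} gained half an order by stabilizing the vorticity equation:
\begin{equation}\label{old}
\|u-u_h\|_0\le Ch^{k+\frac12}\|u\|_{k+1}\qquad\text{for }\mu\le h.
\end{equation}
They assume a contractible domain, a space of discrete vector potentials with optimal approximation properties, $u\in H^3$, and $\beta\cdot n=0$ on $\partial\Omega$ in three dimensions. The same order has been obtained with interior penalties \cite{BBCG}, with $H(\dive)$-conforming elements \cite{BBG,ZL}, and for the Navier--Stokes equations \cite{BDV,GN}. For scalar problems, $k+\frac12$ is known to be sharp for particular methods on particular meshes \cite{Pet,Zhou}, while $k+1$ can be reached on meshes adapted to the flow \cite{CDG}. The survey \cite{GJN} leaves open, for the evolutionary Navier--Stokes equations, whether a robust method of order $k+1$ exists.

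We answer this question for Oseen's problem. First, we construct an exactly divergence-free approximation $u_h$ of degree $k$ such that
\begin{equation}\label{new}
\|u-u_h\|_0+h\|\nabla(u-u_h)\|_0\le Ch^{k+1}\|u\|_{k+2}\qquad\text{for all }\mu>0,
\end{equation}
with $C$ independent of $\mu$ and $p$ (Theorem~\ref{main}). Such accuracy could of course be had by raising the degree. Here the unknowns, the test functions, the matrix and the load vector remain those of a degree $k$ method, and for $\mu\le h$ two solves with that matrix and a final projection suffice. The same method satisfies \eqref{old}. None of the hypotheses of \cite{A} listed above is needed, and the meshes need not be quasi-uniform.

Second, one would like to replace $\|u\|_{k+2}$ by $\|u\|_{k+1}$ in \eqref{new}. We prove that this is impossible. Set
\begin{equation}\label{rho}
\rho_m(s):=\frac{s(s+m)}{s+m+1}.
\end{equation}
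No method that tests the load with piecewise polynomials of degree $m$ has a viscosity-uniform order above $\rho_m(s)$ for $u\in H^s$, even on uniform meshes (Theorem~\ref{lower}). Since $\rho_k(k+1)=k+\frac12$, estimate \eqref{old} is optimal among all methods of degree $k$. Third, we attain the order $\min\{k+1,\rho_k(s)\}$ for every $s\in[k+1,k+2]$ (Theorem~\ref{attain}). Thus the order $k+1$ is possible precisely when
\begin{equation}\label{sstar}
s\ge s_*:=\tfrac12+\sqrt{(k+1)^2+\tfrac14}.
\end{equation}

Several of our tools are known. Local projection stabilization comes from \cite{BeBr,BrBu}, and its overlapping form from \cite{Kno}. The correction step is an instance of defect correction \cite{Ste}, and least-squares fitting on a coarser scale was used for superconvergence in \cite{Wang}. Our smoothing operator is built from the commuting mollifiers of \cite{CW,EG}. Lower bounds by indistinguishable data are standard in information-based complexity \cite{TWW}, and the use of regularization with conditional stability in Section~\ref{sec:attain} is in the spirit of \cite{Bur}.

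The remainder of this section fixes the notation and proves two facts about solenoidal fields. Section~\ref{sec:method} defines the method, and Section~\ref{sec:analysis} contains its error analysis. Section~\ref{sec:sharp} determines the best possible order, and Section~\ref{sec:concl} lists the conclusions and what remains open.

\subsection{Background, motivation, and notations}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded connected polyhedron whose boundary is locally a Lipschitz graph. Let $\sigma,\mu>0$, $f\in L^2(\Omega)^d$, and $\beta\in W^{1,\infty}(\Omega)^d$ with $\dive\beta=0$. We write $(\cdot,\cdot)_D$, $\|\cdot\|_{s,D}$ and $|\cdot|_{s,D}$ for the $L^2(D)$ product and the $H^s(D)$ norm and seminorm, omitting $D=\Omega$. With
\[
\cV:=\{v\in H^1_0(\Omega)^d:\dive v=0\},\qquad
a(w,v):=(\sigma w+\conv w,v)+\mu(\nabla w,\nabla v),
\]
the solution $(u,p)\in\cV\times L^2_0(\Omega)$ of \eqref{oseen} satisfies $a(u,v)-(p,\dive v)=(f,v)$ for all $v\in H^1_0(\Omega)^d$. The convective part of $a$ is skew-symmetric on $H^1_0(\Omega)^d$.

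Let $E$ be Stein's extension operator \cite{Stein}, which is bounded from $H^t(\Omega)$ to $H^t(\R^d)$ for all $t\ge0$. For $v\in L^2(\Omega)^d$, $\|v\|_{-t}$ denotes the $H^{-t}(\R^d)$ norm of the extension of $v$ \emph{by zero}. Hence
\begin{equation}\label{dual}
|(v,g)|\le C\|v\|_{-t}\|g\|_t\qquad\text{for all }g\in H^t(\Omega)^d,
\end{equation}
with no boundary condition on $g$. Let $\mathcal H$ be the orthogonal complement of $\nabla H^1(\Omega)$ in $L^2(\Omega)^d$, and $\cP$ the orthogonal projection onto $\mathcal H$. Elements of $\mathcal H$, extended by zero, are divergence-free in $\R^d$.

Constants may depend on $\Omega$, $\sigma$, $\beta$, the polynomial degree $k\ge1$, the index $s$, the fixed parameters of the method and the constants in the assumptions. They never depend on $h$, $\mu$, $u$ or $p$. Throughout, $h\le h_0$ for a sufficiently small $h_0\le1$ independent of $\mu$.

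The idea of the method is the following. In the usual energy argument the half order is lost in two terms: the convection of the interpolation error, and the stabilization applied to $u$. Both are governed by the derivatives of $u$ of order $k+1$. If these are approximately known through a smooth field $z$, the two terms can be moved to the right-hand side, and what is left is proportional to $\|u-z\|_{k+1}$. We extract such a $z$ from the discrete solution.

\subsection{Preliminary results}

The first lemma shows that the gradient part of the convective term is of lower order.

\begin{lemma}\label{grad}
For $y\in L^2(\Omega)^d$ and $v\in H^1_0(\Omega)^d$,
\[
|(y-\cP y,\conv v)|\le C\|y\|_0\,(\|v\|_0+\|\dive v\|_0).
\]
\end{lemma}

\begin{proof}
The matrix $(v_i\beta_j-\beta_iv_j)_{ij}$ is skew-symmetric, with entries in $H^1_0(\Omega)$. Its row-wise divergence $\conv v-(v\cdot\nabla)\beta-(\dive v)\beta$ is therefore orthogonal to $\nabla q$ for smooth $q$, and by density for $q\in H^1(\Omega)$. Take $\nabla q=y-\cP y$.
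\end{proof}

The second lemma takes the place of vector potentials in our analysis.

\begin{lemma}\label{smooth}
For small $\delta>0$ there is a linear operator $K_\delta$ on $L^2(\R^d)^d$ that maps $\mathcal H$ into $\cV\cap C_c^\infty(\Omega)^d$ and satisfies, for $l\in\{0,1\}$, $j\in\{1,2\}$ and $0\le t\le k+1$,
\[
\|K_\delta v\|_{j,\R^d}\le C\delta^{l-j}\|v\|_{l,\R^d},\qquad
\|v-K_\delta v\|_{-t,\R^d}\le C\delta^{l+t}\|v\|_{l,\R^d}.
\]
\end{lemma}

\begin{proof}
There are $b\in C_c^\infty(\R^d)^d$ and $c>0$ such that $\varphi_\delta(x):=x+\delta b(x)$ satisfies $B(\varphi_\delta(x),2c\delta)\subset\Omega$ for all $x\in\overline\Omega$ and small $\delta$. One obtains $b$ by gluing the inward directions of the boundary charts; see \cite{EG}. Let $T_\delta$ be the Piola transform under the diffeomorphism $\varphi_\delta$, that is, the adjoint of $g\mapsto (D\varphi_\delta)^{\mathsf T}g\circ\varphi_\delta$. The latter maps gradients to gradients, so $T_\delta$ preserves divergence-free fields. Let $M_\delta$ be $T_\delta$ followed by convolution with a standard mollifier of radius $c\delta$. Then $M_\delta$ maps $\mathcal H$ into $\cV\cap C^\infty_c(\Omega)^d$.

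By the chain rule and differentiation in $\delta$, both $T_\delta$ and its adjoint are uniformly bounded on $H^i(\R^d)$, and differ from $I$ by $O(\delta)$ as maps $H^{i+1}\to H^i$, for every integer $i\ge0$. By duality the same holds for negative $i$. The mollifier has these two properties as well, and hence so does $M_\delta$. Moreover, $M_\delta:H^l\to H^j$ has norm $O(\delta^{l-j})$.

Set $K_\delta:=I-(I-M_\delta)^{k+2}$. This is a polynomial in $M_\delta$ without constant term, which gives the mapping property and the first bound. The second bound follows for integer $t$ by letting $l+t$ of the factors $I-M_\delta$ lose one derivative each, and for other $t$ by interpolation.
\end{proof}

\section{The stabilized finite element method}\label{sec:method}

\subsection{Finite element spaces}

Let $\{\cT_h\}$ be shape-regular simplicial meshes of $\Omega$, with $h$ the largest element diameter. Let $W_h^j\subset H^1_0(\Omega)^d$ be the Lagrange space of degree $j$. We consider pairs $V_h\times Q_h\subset H^1_0(\Omega)^d\times L^2_0(\Omega)$ satisfying the first three assumptions of \cite{A}:
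\begin{itemize}
\item[(A1)] $\dive V_h\subset Q_h$;
\item[(A2)] the pair is inf-sup stable, uniformly in $h$;
\item[(A3)] $W_h^k\subset V_h\subset W_h^r$ for some $r\ge k$.
\end{itemize}
We put $\cV_h:=V_h\cap\cV$ and denote by $\pi_h$ the $L^2$ projection onto $Q_h$. For the correction step only, we also ask that the pressure space be first-order accurate:
\begin{itemize}
\item[(Q)] $\|q-\pi_hq\|_0\le Ch\|\nabla q\|_0$ for all $q\in H^1(\Omega)\cap L^2_0(\Omega)$.
\end{itemize}
This holds if $Q_h$ contains the piecewise constants of mean zero. All four assumptions are satisfied by the Scott--Vogelius pair, with $r=k\ge d$, on barycentric refinements \cite{GuNe}.

By (A1) and (A2), every $q_h\in Q_h$ is the divergence of some $v_h\in V_h$ with $\|\nabla v_h\|_0\le C\|q_h\|_0$. Correcting the divergence of the linear interpolant in this way shows that the $H^1$-orthogonal projection $G_h:\cV\to\cV_h$ satisfies
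\begin{equation}\label{ritz}
\|v-G_hv\|_1\le Ch\|v\|_2\qquad\text{for }v\in\cV\cap H^2(\Omega)^d.
\end{equation}

\subsection{Patches}

A \emph{cover of width} $\delta\le1$ is a finite family of open patches $\omega_j\subset\Omega$ and nonzero functions $\chi_j\in C^\infty(\overline\Omega)$ such that, with constants independent of $\delta$:
\begin{itemize}
\item $\operatorname{diam}\omega_j\le C\delta$, and each point lies in at most $C$ patches;
\item $\sum_j\chi_j=1$, and $|D^l\chi_j|\le C\delta^{-l}$ for $l\le k+2$;
\item $O_x:=B(x,c\delta)\cap\Omega$ is contained in $\omega_j$ whenever $x\in\supp\chi_j$.
\end{itemize}
For example, take a maximal $\delta$-separated set $\{x_j\}\subset\Omega$, a partition of unity subordinate to the balls $B(x_j,2\delta)$, and $\omega_j=B(x_j,3\delta)\cap\Omega$. For $\delta\ge h$ these patches may be enlarged to unions of elements. We write $\pi_j^m$ for the componentwise $L^2(\omega_j)$ projection onto the polynomials $\pol_m$.

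Since $\Omega$ is Lipschitz, each $O_x$, and hence each patch, contains a ball of radius comparable to $\delta$. Thus a ball of radius $C\delta$ meets a bounded number of patches. Moreover, Leibniz's rule and the equivalence of norms on polynomials give, for $g_j,q\in\pol_{k+1}^d$, $x\in\Omega$ and $l\le k+2$,
\begin{equation}\label{glue}
\Big|D^l\Big(\sum_j\chi_jg_j-q\Big)(x)\Big|^2\le C\delta^{-2l-d}\sum_{j:\,x\in\supp\chi_j}\|g_j-q\|_{0,O_x}^2.
\end{equation}

\subsection{The method}

Using a cover of width $h$ and any fixed $\tau>0$, we define the stabilization
\[
S(w,v):=\tau h\sum_j\big(\nabla w-\pi_j^{k-1}\nabla w,\ \nabla v-\pi_j^{k-1}\nabla v\big)_{\omega_j}.
\]
On $H^1(\Omega)^d$ we use $|v|_S^2:=S(v,v)$ and the norms
\[
\tn{v}^2:=\sigma\|v\|_0^2+\mu\|\nabla v\|_0^2+|v|_S^2,\qquad \|v\|_h^2:=\|v\|_0^2+h^2\|\nabla v\|_0^2.
\]
Let $I_h^j$ be Lagrange interpolation of degree $j$, without boundary conditions. For $z\in H^{k+1}(\Omega)^d$, the \emph{subscale} $\cB_hz\in W_h^{k+1}$ is the function that equals $z-I_h^kz$ at the Lagrange nodes of degree $k+1$ inside $\Omega$. The field $z$ need not be divergence-free or vanish on $\partial\Omega$.

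Given $z$, the basic discrete problem is to find $U=U(z)\in\cB_hz+V_h$ and $p_h\in Q_h$ such that
\begin{equation}\label{fem}
\left\{
\begin{aligned}
a(U,v_h)+S(U-I_h^{k+1}z,v_h)-(p_h,\dive v_h)&=(f,v_h)&&\forall\,v_h\in V_h,\\
(q_h,\dive U)&=0&&\forall\,q_h\in Q_h.
\end{aligned}\right.
\end{equation}
For $z=0$ this is a local projection method, and $U(0)\in\cV_h$. For any other $z$ the matrix is the same, and only the right-hand side changes. The problem is well posed by (A2) and the identity $(a+S)(v,v)=\tn{v}^2$ on $H^1_0(\Omega)^d$. The velocity $U$ depends on $f$ only through $(f,v_h)$, $v_h\in\cV_h$, so it is pressure-robust.

To choose $z$, we take a second cover, of width $H$, and define the \emph{recovery operator}
\[
R_Hw:=\sum_j\chi_j\,\pi_j^{k+1}w .
\]
With a fixed $\gamma\ge1$ we set
\begin{equation}\label{H}
H:=\gamma h^{\frac{2k+1}{2k+2}}\quad\text{if }\mu\le h,\qquad H:=\gamma h\quad\text{if }\mu>h.
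\end{equation}
The method is then the linear problem
\begin{equation}\label{method}
z=R_HU(z),\qquad u_h:=\Pi_hU(z),
\end{equation}
where $\Pi_h$ is the $\|\cdot\|_h$-orthogonal projection onto $\cV_h$. This last projection returns a velocity that belongs to $V_h$ and is exactly divergence-free.

\section{Analysis of the approximation error}\label{sec:analysis}

Standard elementwise estimates, and interpolation between integer values of $s$, give
\begin{equation}\label{interp}
\|\nabla\cB_hz\|_0\le Ch^k\|z\|_{k+1},\qquad
\|\nabla(z-I_h^{k+1}z)\|_0\le Ch^{s-1}\|z\|_s\quad(k+1\le s\le k+2).
\end{equation}
We will also use the Bramble--Hilbert lemma on balls: if $B$ is a ball of radius $\delta$ and $w\in H^t(B)$, $t\in\mathbb N_0$, there is a polynomial $q$ of degree less than $t$ (with $q=0$ if $t=0$) such that $|w-q|_{l,B}\le C\delta^{t-l}|w|_{t,B}$ for $l\le t$.

\subsection{Approximation results}

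Inf-sup stability is a statement in $H^1$. The next lemma shows that it already implies optimal approximation in $L^2$ and in negative norms, without elliptic regularity or a local Fortin operator.

\begin{lemma}\label{approx}
Assume (A1)--(A3). Let $\xi\in H^1_0(\Omega)^d$, and suppose that (Q) holds or that $\dive\xi\in Q_h$. Then there is $\eta\in\xi+V_h$ such that $\pi_h\dive\eta=0$ and
\[
\|\eta\|_h+h^{-t}\|\cP\eta\|_{-t}\le Ch\|\nabla\xi\|_0\qquad\text{for }0\le t\le k+1.
\]
\end{lemma}

\begin{proof}
Normalize $\|\nabla\xi\|_0=1$. By (A1) and (A2) there is $\eta_0\in\xi+V_h$ with $\pi_h\dive\eta_0=0$ and $\|\eta_0\|_1\le C$. Write $\eta_0=y_0+\nabla q$, where $y_0=\cP\eta_0$ and $q$ has mean zero. If $\dive\xi\in Q_h$, then $\dive\eta_0=0$ and $q=0$. Otherwise (Q) gives
\[
\|\nabla q\|_0^2=-(\dive\eta_0,q-\pi_hq)\le Ch\|\nabla q\|_0 .
\]
In both cases $\|\nabla q\|_0\le Ch$.

Define $y_{n+1}:=(I-G_h)K_\delta y_n\in\cV$ for $n\ge0$. For $n\ge1$, \eqref{ritz} and Lemma~\ref{smooth} give $\|y_{n+1}\|_1\le C_1h\delta^{-1}\|y_n\|_1$, where we may assume $C_1\ge1$. Fix $\delta=2C_1h$. Apply Lemma~\ref{smooth} with $l=1$ to $\eta_0$ and with $l=0$ to $\nabla q$, both extended by zero. This yields
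\[
\|K_\delta y_0\|_1+h\|K_\delta y_0\|_2\le C,\qquad \|y_0-K_\delta y_0\|_{-t}\le Ch^{1+t}.
\]
Hence $\|y_n\|_1\le C2^{-n}$ for $n\ge1$. So $w:=\sum_{n\ge0}G_hK_\delta y_n$ converges in $\cV_h$, and $\|w\|_1\le C$.

Set $\eta:=\eta_0-w$. Summing the identities $y_n-y_{n+1}=(I-K_\delta)y_n+G_hK_\delta y_n$ gives
\[
\cP\eta=y_0-w=\sum_{n\ge0}(I-K_\delta)y_n .
\]
By Lemma~\ref{smooth}, $\|\cP\eta\|_{-t}\le Ch^{1+t}$. Finally, $\|\eta\|_0\le\|\cP\eta\|_0+\|\nabla q\|_0\le Ch$ and $\|\eta\|_1\le C$.
\end{proof}

Next we record what the stabilization controls.

\begin{lemma}\label{stab}
For $v\in H^1(\Omega)^d$, $z\in H^{k+1}(\Omega)^d$ and $y\in L^2(\Omega)^d$,
\begin{gather}
|v|_S\le Ch^{\frac12}\|\nabla v\|_0,\qquad |z|_S\le Ch^{k+\frac12}\|z\|_{k+1},\label{S1}\\
h\|\nabla v\|_0\le C\big(\|v\|_0+h^{\frac12}|v|_S\big),\label{S2}\\
|(y,\conv v)|\le C\big(\|y\|_0+h^{-k}\|y\|_{-k}\big)\big(\|v\|_0+h^{-\frac12}|v|_S\big).\label{S3}
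\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{S1} follow from the finite overlap of the patches and the Bramble--Hilbert lemma, applied to $\nabla Ez$ on balls containing them.

Let $A_j:=\pi_j^{k-1}\nabla v$, and let $\phi_j\ge0$ be a scaled bump function on a ball of radius comparable to $h$ inside $\omega_j$. By equivalence of norms and integration by parts,
\begin{align*}
c\|A_j\|_{0,\omega_j}^2&\le(A_j-\nabla v,\phi_jA_j)_{\omega_j}-(v,\dive(\phi_jA_j))_{\omega_j}\\
&\le C\big(\|A_j-\nabla v\|_{0,\omega_j}+h^{-1}\|v\|_{0,\omega_j}\big)\|A_j\|_{0,\omega_j}.
\end{align*}
The triangle inequality and summation over $j$ give \eqref{S2}.

For \eqref{S3}, put $N:=\|v\|_0+h^{-1/2}|v|_S$. Pick $x_j\in\omega_j$ and set $g_j:=A_j\beta(x_j)\in\pol_{k-1}^d$. Since $\beta$ is Lipschitz,
\[
N_j:=\|\conv v-g_j\|_{0,\omega_j}\le C\|\nabla v-A_j\|_{0,\omega_j}+Ch\|\nabla v\|_{0,\omega_j}.
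\]
By \eqref{S2}, $\sum_jN_j^2\le CN^2$. Thus $g:=\sum_j\chi_jg_j$ satisfies $\|\conv v-g\|_0\le CN$ and $h\|g\|_0\le CN$. Given $x\in\Omega$, use \eqref{glue} with $q=g_i$ for an index $i$ such that $x\in\supp\chi_i$. Since $D^kg_i=0$ and $\|g_j-g_i\|_{0,O_x}\le N_j+N_i$,
\[
|D^kg(x)|^2\le Ch^{-2k-d}\sum_{j:\,x\in\supp\chi_j}N_j^2 .
\]
Integration gives $h^k|g|_k\le CN$, and so $h^k\|g\|_k\le CN$. Now write $\conv v=(\conv v-g)+g$ and apply \eqref{dual} to the second part.
\end{proof}

\begin{lemma}\label{rec}
For $H\le1$, $k+1\le s\le k+2$ and integers $0\le l\le k+1$,
\begin{gather*}
\|R_Hw\|_{k+1}\le C\min\{H^{-k-1}\|w\|_0,\ H^{-k}\|w\|_1\},\\
\|w-R_Hw\|_l\le CH^{s-l}\|w\|_s,\qquad \|R_Hw\|_s\le C\|w\|_s .
\end{gather*}
\end{lemma}

\begin{proof}
Let $0\le t\le k+2$ be an integer. Let $B_i$ be a ball of radius $CH$ containing all patches that meet $\omega_i$, and let $q$ be the Bramble--Hilbert polynomial of $Ew$ on $B_i$, of degree less than $t$. Since $\pi_j^{k+1}q=q$, \eqref{glue} gives, for all $l\le k+2$,
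\[
|R_Hw-q|_{l,\omega_i}\le CH^{-l}\|Ew-q\|_{0,B_i}\le CH^{t-l}|Ew|_{t,B_i}.
\]
The balls $B_i$ have bounded overlap. Hence $|R_Hw|_l\le CH^{t-l}\|w\|_t$ for $l\ge t$, and $|w-R_Hw|_l\le CH^{t-l}\|w\|_t$ for $l\le t$. Take $t=0,1$ for the first claim. For the others, interpolate between $t=k+1$ and $t=k+2$.
\end{proof}

\subsection{An error estimate for the velocity}

From now on $u\in H^s(\Omega)^d$ with $k+1\le s\le k+2$, and
\[
\epsilon_h:=h^k(h+\mu)^{\frac12},\qquad \cE(z):=\|u-z\|_{k+1}+h^{s-k-1}\|u\|_s .
\]
We begin with a single solve of \eqref{fem}.

\begin{proposition}\label{one}
Assume (A1)--(A3), and also (Q) unless $z=0$. For $z\in H^{k+1}(\Omega)^d$ and $U=U(z)$,
\begin{gather}
\tn{u-U}+|U-I_h^{k+1}z|_S\le C\epsilon_h\,\cE(z),\label{one1}\\
\|U-\Pi_hU\|_h\le Ch^{k+1}\|z\|_{k+1}.\label{one2}
\end{gather}
\end{proposition}

\begin{proof}
Write $\cE=\cE(z)$. Since $u$ vanishes on $\partial\Omega$, we have $I_h^ku\in V_h$ and $\cB_hu=I_h^{k+1}u-I_h^ku$. Therefore
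\[
\xi:=u-I_h^ku-\cB_hz=(u-I_h^{k+1}u)+\cB_h(u-z),
\]
and $\|\nabla\xi\|_0\le Ch^k\cE$ by \eqref{interp}. If $z=0$, then $\dive\xi\in Q_h$. Lemma~\ref{approx} thus provides $\eta\in\xi+V_h$ with $\pi_h\dive\eta=0$ and
\begin{equation}\label{eta}
\|\eta\|_h+h^{-t}\|\cP\eta\|_{-t}\le Ch^{k+1}\cE\qquad(0\le t\le k+1).
\end{equation}
In particular $\tn{\eta}\le C\epsilon_h\cE$. Combining \eqref{eta} with \eqref{S3} and with Lemma~\ref{grad}, we get
\begin{align}
|(\cP\eta,\conv w)|&\le Ch^{k+\frac12}\cE\,\tn{w}&&\text{for }w\in H^1(\Omega)^d,\label{c1}\\
|(\eta-\cP\eta,\conv w)|&\le Ch^{k+1}\cE\,(\|w\|_0+\|\dive w\|_0)&&\text{for }w\in H^1_0(\Omega)^d.\label{c2}
\end{align}

The function $v:=u-U-\eta$ lies in $V_h$ and satisfies $\pi_h\dive v=0$. By (A1), $v\in\cV_h$. Testing \eqref{oseen} and \eqref{fem} with $v$ gives
\begin{equation}\label{erreq}
a(v,v)=S(U-I_h^{k+1}z,v)-a(\eta,v).
\end{equation}
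Set $\zeta:=u-I_h^{k+1}z$. Then $U-I_h^{k+1}z=\zeta-\eta-v$, so that
\[
\tn{v}^2=S(\zeta-\eta,v)-\sigma(\eta,v)-\mu(\nabla\eta,\nabla v)+(\eta,\conv v).
\]
We decompose
\[
\zeta=(u-z)-(I-I_h^{k+1})(u-z)+(u-I_h^{k+1}u).
\]
Then \eqref{S1} and \eqref{interp} give $|\zeta|_S\le Ch^{k+1/2}\cE$. The convective term is bounded by \eqref{c1} and \eqref{c2}, because $\dive v=0$. Hence
\begin{equation}\label{vbound}
\tn{v}\le C\epsilon_h\cE ,
\end{equation}
and \eqref{one1} follows from the triangle inequality.

For \eqref{one2} we may assume $z\ne0$. Apply Lemma~\ref{approx} to $\cB_hz$ to obtain $\eta'\in\cB_hz+V_h$. As before $U-\eta'\in\cV_h$, so $\|U-\Pi_hU\|_h\le\|\eta'\|_h\le Ch^{k+1}\|z\|_{k+1}$.
\end{proof}

The case $z=0$ already gives the rate of \cite{A}, for a different stabilization and under fewer hypotheses.

\begin{corollary}\label{lps}
Under (A1)--(A3) alone, $\tn{u-U(0)}\le Ch^k(h^{\frac12}+\mu^{\frac12})\|u\|_{k+1}$.
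\end{corollary}

We now come to the main error estimate.

\begin{theorem}\label{main}
Assume (A1)--(A3) and (Q). There is $\gamma_0$, independent of $h$ and $\mu$, such that the following holds for any fixed $\gamma\ge\gamma_0$, $h\le h_0$ and all $\mu>0$. The map $z\mapsto R_HU(z)$ is a contraction on $H^{k+1}(\Omega)^d$ with factor $\frac12$, so \eqref{method} has a unique solution. This solution satisfies $\tn{u-u_h}\le C\epsilon_h\|u\|_{k+1}$ and
\begin{equation}\label{mainest}
\|u-u_h\|_h\le C\Big(h^{k+1}+(1+\mu)^{-\frac12}\epsilon_hH^{s-k-1}\Big)\|u\|_s .
\end{equation}
In particular, \eqref{new} holds. If $\mu\le h$, the order in \eqref{mainest} is $\min\{k+1,\ s\,\frac{2k+1}{2k+2}\}$.
\end{theorem}

\begin{proof}
We take $h_0$ so small that $H\le1$. Use the first alternative in the minimum of Lemma~\ref{rec} if $\mu\le h$, and the second with Poincar\'e's inequality if $\mu>h$. By \eqref{H},
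\[
\|R_Hw\|_{k+1}\le C\gamma^{-k}\epsilon_h^{-1}\tn{w}\qquad\text{for }w\in H^1_0(\Omega)^d,
\]
with $C$ independent of $\gamma$. In view of \eqref{one1}, we can choose $\gamma_0$ so that
\begin{equation}\label{contr}
\|R_H(u-U(z))\|_{k+1}\le\tfrac12\cE(z)\qquad\text{for all }z.
\end{equation}
The map $z\mapsto R_HU(z)$ is affine, and its linear part corresponds to $f=0$, $u=0$. In that case \eqref{contr} is the contraction property.

At the fixed point, $u-z=(u-R_Hu)+R_H(u-U)$. Lemma~\ref{rec}, \eqref{contr} and $h\le H$ give $\cE(z)\le CH^{s-k-1}\|u\|_s+\frac12\cE(z)$, that is,
\begin{equation}\label{Ez}
\cE(z)\le CH^{s-k-1}\|u\|_s .
\end{equation}
Taking $s=k+1$ shows that $\|z\|_{k+1}\le C\|u\|_{k+1}$. The bound for $\tn{u-u_h}$ now follows from \eqref{one1}, \eqref{one2} and \eqref{S1}.

By \eqref{S2} and Poincar\'e's inequality, $\|w\|_h\le C(1+\mu)^{-1/2}\tn{w}$ on $H^1_0(\Omega)^d$. Together with \eqref{one1}, \eqref{one2} and \eqref{Ez}, this proves \eqref{mainest}. If $\mu\le h$, then
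\[
\epsilon_hH^{s-k-1}\le Ch^{s\frac{2k+1}{2k+2}},
\]
and the exponent exceeds $k+1$ for $s=k+2$. If $\mu>h$ and $s=k+2$, then $\epsilon_hH\le C\mu^{1/2}h^{k+1}$. So \eqref{new} holds in both cases.
\end{proof}

The iteration $z^{n+1}=R_HU(z^n)$, $z^0=0$, reaches this accuracy after $O(|\log h|)$ solves with one matrix. When convection dominates, two solves are enough, and no parameter has to be large.

\begin{corollary}\label{two}
Assume (A1)--(A3), (Q) and $\mu\le h$. Let $H=h^{k/(k+1)}$, $z=R_HU(0)$ and $u_h=\Pi_hU(z)$. Then $\|u-u_h\|_h\le Ch^{k+1}\|u\|_{k+2}$.
\end{corollary}

\begin{proof}
Take $s=k+2$. By Lemma~\ref{rec} and Corollary~\ref{lps},
\[
\cE(z)\le C\big(H+H^{-k-1}h^{k+\frac12}\big)\|u\|_{k+2}\le Ch^{\frac12}\|u\|_{k+2}.
\]
Apply Proposition~\ref{one} and \eqref{S2}.
\end{proof}

\subsection{An error estimate for the pressure}

The argument used in \cite{A} transfers the improved order to the pressure.

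\begin{theorem}\label{pressure}
In the setting of Theorem~\ref{main},
\[
\|\pi_hp-p_h\|_0\le C(1+\mu)^{\frac12}\epsilon_hH^{s-k-1}\|u\|_s .
\]
For $s=k+2$ the right-hand side is at most $C(1+\mu)h^{k+1}\|u\|_{k+2}$.
\end{theorem}

\begin{proof}
Choose $v_h\in V_h$ with $\dive v_h=\pi_hp-p_h$ and $\|v_h\|_1\le C\|\pi_hp-p_h\|_0$. Then
\[
\|\pi_hp-p_h\|_0^2=a(u-U,v_h)-S(U-I_h^{k+1}z,v_h).
\]
Move the convective derivative onto $v_h$ and use \eqref{S1} and \eqref{one1}. The right-hand side is then at most $C(1+\mu)^{1/2}\epsilon_h\cE(z)\|v_h\|_1$, and \eqref{Ez} finishes the proof.
\end{proof}

\section{The best possible order}\label{sec:sharp}

\subsection{A lower bound for all methods}

By a \emph{method of degree} $m$ we mean any map $f\mapsto u_h\in L^2(\Omega)^d$ that, for smooth $f$, depends on $f$ only through the numbers
\begin{equation}\label{data}
(\partial^\alpha f,q)_K,\qquad K\in\cT_h,\quad q\in\pol_m^d,\quad|\alpha|\le1 .
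\end{equation}
It may be nonlinear and nonlocal, and may depend in any way on $\sigma$, $\beta$, $\mu$ and the mesh. Galerkin, interior penalty, local projection and discontinuous Galerkin methods with test functions of degree at most $m$ are of this type. So is \eqref{method}, with $m=r$. For constant $\beta$, the class also contains SUPG and the vorticity stabilization of \cite{A}.

We assume that the flow is not aligned with the mesh in some region:
\begin{itemize}
\item[(T)] The meshes are quasi-uniform. On a fixed nonempty open set $\Omega_0\subset\Omega$ the field $\beta$ is a constant unit vector, and $|\beta\cdot n_F|\ge c_0>0$ for the unit normal $n_F$ of every facet $F$ that meets $\Omega_0$.
\end{itemize}
Uniform meshes of a square or cube, and their barycentric refinements, have finitely many facet directions. They therefore satisfy (T) for almost every constant unit vector $\beta$.

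\begin{theorem}\label{lower}
Assume (T), and let $m\in\mathbb N_0$ and $s>0$. There are $c,h_0>0$ and, for each $h\le h_0$, a number $\mu_0(h)>0$ with the following property. For every $0<\mu\le\mu_0(h)$ and every method of degree $m$, problem \eqref{oseen} with a suitable smooth load has a solution $0\ne u\in\cV\cap C_c^\infty(\Omega)^d$, $p=0$, such that
\[
\|u-u_h\|_0\ge c\,h^{\rho_m(s)}\|u\|_s .
\]
\end{theorem}

\begin{proof}
It suffices to find $0\ne u\in\cV\cap C_c^\infty(\Omega)^d$ such that $\|u\|_0\ge ch^{\rho_m(s)}\|u\|_s$ and all the numbers \eqref{data} vanish for $f=\cL u$. The method then returns the same $u_h$ for $u$ and $-u$, and one of the two errors is at least $\|u\|_0$.

Choose coordinates $x=(x_1,x')$ with $\beta=e_1$ on $\Omega_0$, and an open coordinate box $D$ with $\overline D\subset\Omega_0$. Write $\cL_\mu:=\sigma+\partial_1-\mu\Delta$. Let $\cC\psi:=(\partial_2\psi,-\partial_1\psi)$, with a zero third component if $d=3$. The field $\cC\psi$ is divergence-free, and $\cC$ commutes with $\cL_\mu$.

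\emph{Step 1: a coordinate that is stationary near the facets.}
Let $\Sigma$ be the union of the facets and of the hyperplanes $x_1\in h\mathbb Z$. Consider a segment of length $h$ parallel to $e_1$, within distance $2h$ of $D$. By quasi-uniformity it comes within distance $h$ of a bounded number of facets. By (T), the part of it within distance $\kappa h$ of any one of them has length at most $2\kappa h/c_0$. We can thus fix $\kappa>0$, independent of $h$, so that at least half of each such segment has distance at least $\kappa h$ from $\Sigma$.

Mollifying an indicator function gives a smooth $\vartheta$ with $0\le\vartheta\le1$ and $|D^l\vartheta|\le C_lh^{-l}$, which vanishes near $\Sigma$ and equals $1$ at distance at least $\kappa h$ from $\Sigma$. For $x\in D$ with $ih\le x_1\le(i+1)h$, set
\[
X(x):=ih+h\,\frac{\int_{ih}^{x_1}\vartheta(t,x')\,dt}{\int_{ih}^{(i+1)h}\vartheta(t,x')\,dt}.
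\]
The denominator is at least $h/2$, and $X=ih$ near $x_1=ih$. Hence $X$ is smooth, and
\begin{equation}\label{X}
|D^l(X-x_1)|\le C_lh^{1-l}\quad(l\ge0),\qquad\partial_1X=0\ \text{ near the facets}.
\end{equation}

\emph{Step 2: the case $\mu=0$.}
Fix $0\ne A\in C_c^\infty(D)$. Define $\ell\in[h,1]$ by $\ell^{m+s+1}=h^{m+s}$, and put
\[
\phi(x):=e^{-\sigma x_1}A(X(x),x')\cos(x_2/\ell),\qquad\psi_0:=\partial_2^m\phi,\qquad u_0:=\cC\psi_0 .
\]
For small $h$ these functions have compact support in $D$. The function
\[
g:=\cL_0\phi=e^{-\sigma x_1}(\partial_1A)(X,x')\,\partial_1X\,\cos(x_2/\ell)
\]
vanishes near the boundary of every element. Each component of $\cL_0u_0=\cC\partial_2^mg$ is zero or, up to sign, a derivative of $g$ of order $m+1$. Integration by parts on each element shows that all the numbers \eqref{data} vanish for $f=\cL_0u_0$.

Split $\phi=\phi_1+\phi_2$ with $\phi_1:=e^{-\sigma x_1}A(x)\cos(x_2/\ell)$. Then $|D^l\phi_1|\le C_l\ell^{-l}$. Also $\|\partial_2^{m+1}\phi_1\|_0\ge c\ell^{-m-1}$ for small $\ell$, the leading term being the one in which all derivatives fall on the cosine. The identity
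\[
A(X,x')-A(x)=(X-x_1)\int_0^1(\partial_1A)\big(x_1+t(X-x_1),x'\big)\,dt,
\]
together with \eqref{X} and $\ell\ge h$, gives $|D^l\phi_2|\le C_lh^{1-l}$. Interpolating between integer orders, we obtain
\[
\|u_0\|_0\ge c\ell^{-m-1}-Ch^{-m},\qquad
\|u_0\|_s\le C(\ell^{-m-1-s}+h^{-m-s})=2C\ell^{-m-1-s}.
\]
Since $h^{-m}\ell^{m+1}=h^{s/(m+s+1)}\to0$, for small $h$ we have $u_0\neq0$ and
\begin{equation}\label{ratio}
\|u_0\|_0\ge c\,\ell^s\|u_0\|_s=c\,h^{\rho_m(s)}\|u_0\|_s .
\end{equation}

\emph{Step 3: positive viscosity.}
Fix $h$. For $\psi\in C_c^\infty(D)$, let $\Lambda\psi$ be the list of numbers \eqref{data} for $f=\cC\psi$. The range $Y$ of $\Lambda$ has finite dimension, and $\Lambda\cL_0\psi_0=0$ by Step 2.

We claim that $\Lambda\cL_0$ maps $C_c^\infty(D)$ onto $Y$. Otherwise some nonzero functional on $Y$ annihilates its range. The composition of this functional with $\Lambda$ is a nonzero distribution $\lambda$ on $D$ with $\sigma\lambda-\partial_1\lambda=0$. In the interior of each element $\lambda$ is a polynomial, and hence zero, because $\sigma>0$. But $e^{-\sigma x_1}\lambda$ is independent of $x_1$, and by Step 1 every line through $D$ parallel to $e_1$ meets the interior of an element inside $D$. So $\lambda=0$, a contradiction.

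Choose a linear map $\Gamma:Y\to C_c^\infty(D)$ with $\Lambda\cL_0\Gamma=I$. For small $\mu$ the map $\Lambda\cL_\mu\Gamma=I-\mu\Lambda\Delta\Gamma$ is invertible on $Y$, and
\[
\psi_\mu:=\psi_0+\mu\,\Gamma(I-\mu\Lambda\Delta\Gamma)^{-1}\Lambda\Delta\psi_0
\]
satisfies $\Lambda\cL_\mu\psi_\mu=0$. As $\mu\to0$, $\psi_\mu\to\psi_0$ in every Sobolev norm. Thus, for $\mu\le\mu_0(h)$, the field $u:=\cC\psi_\mu$ is nonzero and satisfies \eqref{ratio} with $c/2$ in place of $c$.
\end{proof}

Since $\rho_m(k+1)<k+1$ for every $m$, no method of any fixed degree satisfies $\|u-u_h\|_0\le Ch^{k+1}\|u\|_{k+1}$ uniformly in $\mu$ under (T). For $m=k$ the theorem shows that \eqref{old} is sharp.

\subsection{A method that attains the bound}\label{sec:attain}

For $\mu\le h$, Theorem~\ref{main} gives the order $k+1$ once $s\ge k+\frac32+\frac1{4k+2}$, which is slightly larger than $s_*$. We close this gap by choosing $z$ differently in \eqref{fem}. Let $Z_h$ be the finite-dimensional range of $R_h$, the recovery operator of width $h$, and set
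\[
J(z):=\tn{U(z)-z}^2+h\|\dive U(z)\|_0^2+h^{2s-1}\|z\|_s^2 .
\]
This strictly convex quadratic functional has a unique minimizer in $Z_h$. The minimizer depends on $f$ only through $(f,v_h)$, $v_h\in\cV_h$.

\begin{theorem}\label{attain}
Assume (A1)--(A3), (Q), $\beta\in W^{k+1,\infty}(\Omega)^d$, $\mu\le h$ and $k+1\le s\le k+2$. Let $z$ minimize $J$ over $Z_h$, and let $u_h=\Pi_hU(z)$. Then
\[
\|u-u_h\|_0\le Ch^{\min\{k+1,\,\rho_k(s)\}}\|u\|_s .
\]
\end{theorem}

\begin{proof}
By linearity we may assume $\|u\|_s=1$. We use the splitting $u-U=v+\eta$ from the proof of Proposition~\ref{one}, and note that $\dive U=-\dive\eta$.

First consider the competitor $R_hu$. Lemma~\ref{rec} and \eqref{S1} give
\[
\cE(R_hu)\le Ch^{s-k-1},\qquad\tn{u-R_hu}\le Ch^{s-\frac12},\qquad\|R_hu\|_s\le C.
\]
By \eqref{one1} and \eqref{eta}, $J(R_hu)\le Ch^{2s-1}$.

Now let $z$ be the minimizer and $U=U(z)$. Put $y:=u-z$, $w:=U-z$ and $e:=u-U=y-w$. From $J(z)\le Ch^{2s-1}$ we get
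\begin{equation}\label{apriori}
\|z\|_s+\|y\|_s+\cE\le C,\qquad\tn{w}+h^{\frac12}\|\dive e\|_0\le Ch^{s-\frac12},
\end{equation}
where $\cE=\cE(z)$. We estimate the right-hand side of \eqref{erreq} again, using this information. By \eqref{apriori}, \eqref{S1} and \eqref{interp}, $|U-I_h^{k+1}z|_S\le Ch^{s-1/2}$. Hence, by \eqref{vbound},
\[
|S(U-I_h^{k+1}z,v)|\le Ch^{s+k}\cE .
\]
Since $(\eta,\conv\eta)=0$ and $e=v+\eta$, the convective term is
\[
(\eta,\conv v)=(\cP\eta,\conv y)-(\cP\eta,\conv w)+(\eta-\cP\eta,\conv e).
\]
The first term on the right is at most $C\|\cP\eta\|_{1-s}\|y\|_s\le Ch^{s+k}\cE$, by \eqref{dual}, \eqref{eta} and the regularity of $\beta$. The second is at most $Ch^{s+k}\cE$, by \eqref{c1}. The third is at most $Ch^{k+1}\cE(\|e\|_0+h^{s-1})$, by \eqref{c2}.

We treat the reactive and viscous parts of $a(\eta,v)$ with Young's inequality. Because $s\le k+2$ and $\cE\le C$, we have $h^{2k+2}\cE^2\le Ch^{s+k}\cE$. Altogether,
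\[
\sigma\|e\|_0^2+\mu\|\nabla e\|_0^2\le C\big(h^{s+k}\cE+\mu h^{2k}\cE^2\big).
\]
Insert $\cE=\|y\|_{k+1}+h^{s-k-1}$, and use $y=e+w$, \eqref{apriori} and $\mu\le h$. This gives
\begin{equation}\label{yineq}
\sigma\|y\|_0^2+\mu\|\nabla y\|_0^2\le C\big(h^{s+k}\|y\|_{k+1}+\mu h^{2k}\|y\|_{k+1}^2+h^{2s-1}\big).
\end{equation}
The interpolation inequalities for Sobolev norms and $\|y\|_s\le C$ yield, for any $\theta>0$,
\[
h^k\|y\|_{k+1}\le\theta\|y\|_1+C_\theta h^{s-1},\qquad\|y\|_{k+1}\le C\|y\|_0^{1-\frac{k+1}s}.
\]
Both are trivial if $s=k+1$. With $\theta$ small, the first inequality lets us absorb the middle term of \eqref{yineq}, up to $Ch^{2s-1}$. The second then gives
\[
\|y\|_0^2\le Ch^{s+k}\|y\|_0^{1-\frac{k+1}s}+Ch^{2s-1}.
\]
Therefore $\|y\|_0\le C(h^{\rho_k(s)}+h^{s-1/2})$. Since $\rho_k(s)\le s-\frac12$ for $s\ge k+1$, we obtain $\|e\|_0\le\|y\|_0+\|w\|_0\le Ch^{\rho_k(s)}$. The claim follows from \eqref{one2}.
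\end{proof}

\begin{corollary}\label{exact}
Let $V_h=W_h^k$ and $k+1\le s\le k+2$. Assume (A1), (A2), (Q), (T) and $\beta\in W^{k+1,\infty}(\Omega)^d$. The largest $\alpha$ for which some method of degree $k$ with values in $\cV_h$ satisfies
\[
\|u-u_h\|_0\le Ch^\alpha\|u\|_s\qquad\text{for all }u\in\cV\cap H^s(\Omega)^d,\ h\le h_0,\ 0<\mu\le h,
\]
is $\min\{k+1,\rho_k(s)\}$. It equals $k+1$ if and only if \eqref{sstar} holds.
\end{corollary}

\begin{proof}
Theorem~\ref{attain} attains this exponent, and Theorem~\ref{lower} gives $\alpha\le\rho_k(s)$. A smooth $u\in\cV$ whose first component equals $x_2^{k+1}$ on a ball has $L^2$ distance at least $ch^{k+1}$ from $W_h^k$, so $\alpha\le k+1$. Finally, $\rho_k(s)\ge k+1$ is equivalent to $s^2-s\ge(k+1)^2$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

For Oseen's problem on general meshes, the viscosity-uniform order of divergence-free elements is decided by the regularity of the velocity:
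\begin{itemize}
\item for $u\in H^{k+1}$, the order $k+\frac12$ is reached by every pair satisfying (A1)--(A3), and no method of degree $k$ does better;
\item for $u\in H^{k+2}$, a correction of the right-hand side gives the order $k+1$, for every viscosity and independently of the pressure;
\item in between, the best order is $\min\{k+1,\,s(s+k)/(s+k+1)\}$.
\end{itemize}

The lower bound is proved for $\mu\le\mu_0(h)$. This suffices to rule out uniform estimates, but we have not determined the best rate as a function of the mesh P\'eclet number. The method of Theorem~\ref{attain} depends on $s$ and is more expensive than \eqref{method}; its purpose is to show that the exponent is exact. No numerical experiments are reported here, and the extension of \eqref{new} to the evolutionary Navier--Stokes equations remains open.

\end{document}
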